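# Discrepant categories of resolutions of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krug, Ploog and Sosna attach to a resolution of rational Gorenstein singularities a weakly crepant neighbourhood and a discrepant category. For a class of resolutions that includes their cyclic quotients, we identify the discrepant category with the derived category of the Stein factorisation of the discrepancy divisor. The neighbourhood is admissible exactly when this scheme is smooth. We deduce that resolutions of minimal categorical discrepancy need not exist, which answers their question.

## Introduction

Most singular varieties have no crepant resolution. Following Kuznetsov [Ku], one looks instead for a crepant subcategory in the derived category of an arbitrary resolution.

Let $Y$ have rational Gorenstein singularities, and let $\rho\colon\widetilde Y\to Y$ be a resolution with discrepancy divisor $K=K_{\widetilde Y/Y}\ge0$. The canonical section of $\mathcal O(K)$ gives a morphism from $\rho_*$ to $\rho_!=\rho_*(-\otimes\mathcal O(K))$, with cone
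$$\rho_+(F)=\rho_*(F\otimes\mathcal O_K(K)).$$
Krug, Ploog and Sosna [KPS] define the *weakly crepant neighbourhood* and the *discrepant category* by
$$\mathrm{WCN}(\rho)=\ker\rho_+,\qquad \mathrm{disc}(\rho)=\mathrm D^b(\widetilde Y)/\mathrm{WCN}(\rho).$$
Their discussion leaves three problems.

- Does $\mathrm{WCN}(\rho)$ contain every weakly crepant categorical resolution inside $\mathrm D^b(\widetilde Y)$?
- When is it admissible, and so itself such a resolution?
- Does $Y$ have a resolution of *minimal categorical discrepancy*, that is, one whose discrepant category embeds fully faithfully into that of every other resolution [KPS, Question 4.6]?

The first problem has a short solution.

**Proposition A** (= Proposition 4.1). *Let $Y$ be projective. An admissible subcategory of $\mathrm D^b(\widetilde Y)$ containing $\rho^*\mathrm D^{\mathrm{perf}}(Y)$ is weakly crepant if and only if it lies in $\mathrm{WCN}(\rho)$.*

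The other two are governed by the *discrepancy scheme*
$$Z_\rho=\operatorname{Spec}_Y R^0\rho_*\mathcal O_K .$$
We work with resolutions for which $K$ has a suitable filtration, called a *ladder* (Definition 2.1). Examples are:

- all resolutions of surfaces with Du Val singularities;
- the blow-ups of the cyclic quotients in [KPS], in the Gorenstein case;
- the standard resolutions of Gorenstein cones over Fano manifolds;
- any resolution obtained from these by successively blowing up points.

**Theorem B** (= Theorem 3.3). *If $\rho$ has a ladder, then $\rho_+$ induces an equivalence*
$$\mathrm{disc}(\rho)\cong\mathrm D^b(Z_\rho).$$
*The subcategory $\mathrm{WCN}(\rho)$ is admissible if and only if $Z_\rho$ is smooth.*

For the blow-up of $\mathbb A^n/\mu_m$ with $m\mid n$ and $m<n$, the scheme $Z_\rho$ is defined by the $(n/m-1)$-th power of the maximal ideal. Thus $\mathrm{WCN}(\rho)$ is admissible only for $n=2m$. This corrects [KPS, Thm. 4.4], where admissibility is asserted for all such $n$. We locate the discrepancy between the two arguments in Remark 4.3, and show that further blow-ups cannot restore admissibility.

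**Theorem C** (= Theorem 5.3). *Suppose that $Y$ has a resolution $\rho$ with a ladder such that $\rho(K)$ is finite. Then $Y$ has a resolution of minimal categorical discrepancy if and only if it has a crepant resolution.*

In particular, the third problem has a negative answer for every singular Gorenstein $\mathbb A^n/\mu_m$ with $m<n$. It also has a negative answer for the threefold $x^2+y^2+z^2+w^3=0$, and three is the least dimension in which this can happen.

The proof of Theorem B finds an algebra of Auslander type inside $\mathrm D^b(\widetilde Y)$. Such algebras were used for categorical resolutions by Kuznetsov and Lunts [KL] and, in a filtered form, by De Deyn [DD]. The idea of using them to obtain Verdier localisations is Efimov's [Ef]. Filtering the discrepancy divisor to produce weakly crepant subcategories goes back to Kuznetsov [Ku] and Abuaf [Ab].

Theorem B is an analogue for $\rho_+$ of the Bondal–Orlov localisation conjecture for $\rho_*$; see [SS] and [Loc] for recent results on the latter. Theorem C concerns discrepant categories and is a different statement from the non-existence of minimal categorical resolutions [Min].

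We do not settle the derived McKay conjecture or the flop conjecture, which motivate [KPS]. Nor do we determine $\mathrm{disc}(\rho)$ for resolutions without a ladder.

**Conventions.** Varieties are quasi-projective over $\mathbb C$, and resolutions are projective. Functors are $\mathbb C$-linear and derived, and $R^0\rho_*$ denotes the underived direct image. We follow the numbering of the arXiv version of [KPS] in which categorical resolutions form Section 4.

## 1. Preliminaries

### 1.1. Verdier localisations

An exact functor $H\colon\mathcal C\to\mathcal D$ is a *Verdier localisation* if it induces an equivalence $\mathcal C/\ker H\cong\mathcal D$. This holds if $H$ has a fully faithful left adjoint, and the property is preserved by composition.

We also use Miyachi's theorem [Mi, Thm. 3.2]: for a Serre subcategory $\mathcal S$ of an abelian category $\mathcal A$, the functor $\mathrm D^b(\mathcal A)\to\mathrm D^b(\mathcal A/\mathcal S)$ is a Verdier localisation.

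**Lemma 1.1.** *Let $\Lambda$ be a coherent $\mathcal O_Y$-algebra and $e$ a global idempotent. Then $M\mapsto Me$ is a Verdier localisation $\mathrm D^b(\Lambda)\to\mathrm D^b(e\Lambda e)$ of the derived categories of coherent right modules.*

*Proof.* On the abelian categories the functor is exact, and the underived tensor product with $e\Lambda$ is a fully faithful left adjoint. Hence it is a Serre quotient, and Miyachi's theorem applies. ∎

### 1.2. The functor $\rho_+$

For an effective Cartier divisor $D$, the derived dual of $\mathcal O_D$ is $\mathcal O_D(D)[-1]$. Therefore
$$\rho_+(F)\cong\rho_*\mathcal Hom(\mathcal O_K,F)[1].\tag{1}$$

**Lemma 1.2.** *The subcategory $\mathrm{WCN}(\rho)$ is closed under $F\mapsto F^\vee$. Moreover, $\mathrm{disc}(\rho)=0$ if and only if $K=0$.*

*Proof.* Grothendieck duality gives $\rho_+(F)^\vee\cong\rho_+(F^\vee)[-1]$, which proves the first claim. If $K=0$, then $\rho_+=0$. If $x$ is a point of $K$, then $\rho_+(\mathcal O_x)\ne0$. ∎

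## 2. The geometric setup

In this section, $\rho\colon Y'\to Y$ is a projective birational morphism between varieties with rational Gorenstein singularities. The divisor $K=K_{Y'/Y}$ is effective and Cartier.

**Definition 2.1.** Let $0=D_0<D_1<\dots<D_r=K$ be Cartier divisors with effective differences $E_l=D_l-D_{l-1}$. For $1\le l\le r$ and $0\le j\le r$, put
$$M_{l,j}=\rho_*\mathcal O_{E_l}(D_l-D_j).$$
The chain is a *ladder* if:

1. $M_{l,j}=0$ for $j<l$;
2. $M_{l,j}$ is concentrated in degree $0$ for $j\ge l$;
3. each scheme $\operatorname{Spec}_Y R^0\rho_*\mathcal O_{E_l}$ is smooth.

A crepant morphism has the ladder with $r=0$.

**Lemma 2.2.** *Suppose that $K=aE$ with $a\ge1$, where $E$ is an effective Cartier divisor and $-E$ is $\rho$-nef. Suppose that the ideal $R^0\rho_*\mathcal O(-E)$ defines a smooth subscheme. Then $D_l=lE$ is a ladder, and $Z_\rho\subset Y$ is defined by $R^0\rho_*\mathcal O(-aE)$.*

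*Proof.* For $k\le a$, the divisor $kE-K$ is $\rho$-nef. So $\mathcal O(kE)$ has no higher direct images, by relative Kawamata–Viehweg vanishing. Since $E$ is exceptional, $\rho_*\mathcal O(kE)=\mathcal O_Y$ for $0\le k\le a$. The assertions now follow from $\mathcal O_E(kE)=\mathcal O(kE)/\mathcal O((k-1)E)$ and $\mathcal O_K=\mathcal O/\mathcal O(-aE)$. ∎

The lemma applies to the blow-up of a smooth variety in a smooth centre of codimension $a+1$. It also applies to the resolution $\operatorname{Tot}(L^{-1})\to\operatorname{Spec}\bigoplus_kH^0(V,L^k)$, where $V$ is a Fano manifold with $\omega_V\cong L^{-a-1}$.

**Lemma 2.3.** *Let $\pi\colon Y''\to Y'$ and $\rho\colon Y'\to Y$ have ladders. If $\pi(K_{Y''/Y'})$ is finite over $Y$, then $\rho\pi$ has a ladder.*

*Proof.* Let $F_0<\dots<F_t$ and $D_0<\dots<D_r$ be the ladders of $\pi$ and $\rho$, with associated complexes $M^\pi_{l,j}$ and $M^\rho_{l,j}$. Consider the chain
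$$F_0<\dots<F_t<F_t+\pi^*D_1<\dots<F_t+\pi^*D_r.$$

For $l\le t$, the complex $M_{l,j}$ of this chain is the direct image under $\rho$ of a line bundle twist of $M^\pi_{l,\min(j,t)}$. The twist is trivial for $j\le t$. Since the support is finite over $Y$, all three conditions are inherited from $\pi$.

Condition (1) for $\pi$ gives $\pi_*\mathcal O(F_t-F_j)=\mathcal O_{Y'}$ for $j\le t$. By the projection formula,
$$M_{t+l,j}\cong M^\rho_{l,\max(j-t,0)}\qquad(l\ge1).$$
So the remaining conditions are inherited from $\rho$. ∎

In particular, the class of resolutions with a ladder is closed under blowing up points. Every resolution of a surface with Du Val singularities arises in this way from the crepant one.

## 3. Proof of the main result

Let $\rho\colon\widetilde Y\to Y$ be a resolution with a ladder. Put
$$P_l=\mathcal O_{D_l},\qquad P=P_1\oplus\dots\oplus P_r,$$
and let $\Lambda$ be the underived direct image of the sheaf of endomorphisms of $P$. Let $e_l\in\Lambda$ be the projector onto $P_l$, with $e_0=0$.

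**Lemma 3.1.** *We have $\rho_*\mathcal Hom(P,P)=\Lambda$. The surjections $P_l\to P_{l-1}$ induce exact sequences of left $\Lambda$-modules*
$$0\to\Lambda e_{l-1}\to\Lambda e_l\to M_l\to0$$
*with $e_jM_l\cong M_{l,j}$. The quotient $e_lM_l$ of the ring $e_l\Lambda e_l$ is the ring $R^0\rho_*\mathcal O_{E_l}$.*

*Proof.* The kernel of $P_l\to P_{l-1}$ is $\Delta_l=\mathcal O(-D_{l-1})/\mathcal O(-D_l)$. Its derived dual is $\mathcal O_{E_l}(D_l)[-1]$. Applying $\rho_*\mathcal Hom(\Delta_l,-)$ to the sequence $0\to\mathcal O(-D_j)\to\mathcal O\to P_j\to0$ gives a triangle
$$M_{l,j}[-1]\to M_{l,0}[-1]\to\rho_*\mathcal Hom(\Delta_l,P_j)\to .$$
Since $M_{l,0}=0$, the third term is the sheaf $M_{l,j}$. Induction on $l$ shows that $\rho_*\mathcal Hom(P_l,P)$ is a sheaf and gives the exact sequences.

For the last claim, note that $e_l\Lambda e_l=R^0\rho_*\mathcal O_{D_l}$. An endomorphism of $P_l$ factors through the surjection to $P_{l-1}$ exactly when it is a section of the ideal $\mathcal O(-E_l)/\mathcal O(-D_l)$. This ideal is filtered by the sheaves $\mathcal O_{E_i}(D_i-D_l)$ with $i<l$, so it has no higher direct images. Hence the quotient ring is $R^0\rho_*\mathcal O_{E_l}$. ∎

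**Lemma 3.2.** *Over every affine open subset of $Y$, the algebra $\Lambda$ has finite global dimension.*

*Proof.* Assume that $Y$ is affine. As $\Lambda$ is noetherian on both sides, it suffices to bound the projective dimensions of finitely generated left modules.

Let $\Lambda_l$ be the quotient of $\Lambda$ by the two-sided ideal generated by $e_1,\dots,e_{l-1}$. Thus $\Lambda_1=\Lambda$ and $\Lambda_{r+1}=0$. By condition (1), $M_l$ is a $\Lambda_l$-module, and so Lemma 3.1 gives $M_l=\Lambda_le_l$. This module has projective dimension at most $1$ over $\Lambda$. By Lemma 3.1 and condition (3), the ring $A_l=e_l\Lambda_le_l$ is regular of dimension at most $\dim Y$.

We show by descending induction on $l$ that finitely generated $\Lambda_l$-modules have uniformly bounded projective dimension over $\Lambda$. Let $N$ be such a module. Choose a resolution $F\to e_lN$ by finitely generated projective $A_l$-modules, of length at most $\dim Y$, and consider
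$$M_l\otimes_{A_l}F\to N.$$
The terms of the source have projective dimension at most $1$ over $\Lambda$. The map becomes a quasi-isomorphism after multiplication by $e_l$. So the cohomology of its cone consists of finitely generated $\Lambda_{l+1}$-modules, in a range of degrees independent of $N$. The induction hypothesis now bounds the projective dimension of $N$. ∎

**Theorem 3.3.** *The functor $\rho_+$ lifts to a Verdier localisation $\mathrm D^b(\widetilde Y)\to\mathrm D^b(Z_\rho)$ with kernel $\mathrm{WCN}(\rho)$. This kernel is admissible if and only if $Z_\rho$ is smooth.*

*Proof.* We may assume $K\neq0$. Consider
$$T=\rho_*\mathcal Hom(P,-)\colon\mathrm D^b(\widetilde Y)\to\mathrm D^b(\Lambda).$$
On unbounded derived categories it has the left adjoint $U(N)=\rho^{-1}N\otimes_{\rho^{-1}\Lambda}P$.

By Lemma 3.2, an object $N\in\mathrm D^b(\Lambda)$ is locally a bounded complex of finitely generated projective modules. Since $U(\Lambda)=P$, it follows that $U(N)$ is bounded and coherent. Since $T(P)=\Lambda$ by Lemma 3.1, the unit $N\to TU(N)$ is an isomorphism. Thus $U$ is fully faithful, $T$ is a Verdier localisation, and
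$$\mathrm D^b(\widetilde Y)=\langle\ker T,\ U\mathrm D^b(\Lambda)\rangle.\tag{2}$$

We have $e_r\Lambda e_r=R^0\rho_*\mathcal O_K$. By Lemma 1.1, the functor $F\mapsto T(F)e_r[1]$ is a Verdier localisation onto $\mathrm D^b(Z_\rho)$. By (1), its composition with the direct image to $Y$ is $\rho_+$. This direct image is conservative, because $Z_\rho\to Y$ is finite. So the kernel is $\mathrm{WCN}(\rho)$.

Suppose that $\mathrm{WCN}(\rho)$ is admissible. Then $\mathrm D^b(Z_\rho)$ is equivalent to a full triangulated subcategory of $\mathrm D^b(\widetilde Y)$. Hence $\operatorname{Ext}^i_{Z_\rho}(\mathcal O_z,\mathcal O_z)=0$ for every closed point $z$ and $i\gg0$, so $Z_\rho$ is smooth.

Conversely, suppose that $Z_\rho$ is smooth. Filtering by the given ladder shows that $\rho_*\mathcal O_K(K)=0$ and that $\rho_*\mathcal O_K$ is a sheaf. So $0<K$ is itself a ladder. For this ladder $\ker T=\mathrm{WCN}(\rho)$, which is therefore left admissible by (2). It is also right admissible, because it is closed under duality. ∎

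## 4. Categorical resolutions

### 4.1. The weakly crepant neighbourhood

Let $\mathcal T\subset\mathrm D^b(\widetilde Y)$ be an admissible subcategory containing $\rho^*\mathrm D^{\mathrm{perf}}(Y)$. It is *weakly crepant* if there are isomorphisms
$$\operatorname{Hom}(\rho_*F,A)\cong\operatorname{Hom}(F,\rho^*A),$$
natural in $F\in\mathcal T$ and $A\in\mathrm D^{\mathrm{perf}}(Y)$. The following result needs no ladder.

**Proposition 4.1.** *Let $Y$ be projective. Then $\mathcal T$ is weakly crepant if and only if $\mathcal T\subset\mathrm{WCN}(\rho)$.*

*Proof.* Let $p$ be the right adjoint of the inclusion of $\mathcal T$. For perfect $A$, the canonical section of $\mathcal O(K)$ induces a morphism
$$u_A\colon\rho^*A\to p\rho^!A .$$
Its cone is $p(\rho^*A\otimes\mathcal O_K(K))$, and for $F\in\mathcal T$ we have
$$\operatorname{Hom}^*(F,\operatorname{cone}u_A)=H^*(Y,A\otimes\rho_+(F^\vee)).\tag{3}$$
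By Lemma 1.2, all the $u_A$ are therefore invertible if and only if $\mathcal T\subset\mathrm{WCN}(\rho)$. In that case they provide the required adjunction.

Conversely, let $\mathcal T$ be weakly crepant. By the Yoneda lemma there is some isomorphism $p\rho^!A\cong\rho^*A$, and through it we regard $u_A$ as an element of $\operatorname{End}(\rho^*A)$. Since $\rho_+\rho^*=0$, formula (3) with $F=\rho^*A$ shows that left multiplication by this element is bijective. Hence $u_A$ is invertible. ∎

If $Y$ is projective and $\rho$ has a ladder, the component $\ker T$ in (2) is admissible, contains $\rho^*\mathrm D^{\mathrm{perf}}(Y)$ and lies in $\mathrm{WCN}(\rho)$. So a weakly crepant categorical resolution exists in $\mathrm D^b(\widetilde Y)$ even when the whole neighbourhood is not one.

### 4.2. The cyclic setup

Let $\mu_m$, with $m\ge2$, act on a smooth variety $X$. Assume that the action is free outside a non-empty fixed locus $S$ of codimension $n$, and that $\mu_m$ acts on $N_{S/X}$ through one faithful character. Assume also $m\mid n$ and $m<n$. Let $\rho\colon\widetilde Y\to Y=X/\mu_m$ be the blow-up of $S$, with exceptional divisor $E=\mathbb P(N_{S/X})$.

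**Corollary 4.2.** *Let $\mathcal I_S\subset\mathcal O_Y$ be the ideal of $S$. Then*
$$\mathrm{disc}(\rho)\cong\mathrm D^b\bigl(\mathcal O_Y/\mathcal I_S^{\,n/m-1}\bigr),$$
*and $\mathrm{WCN}(\rho)$ is admissible if and only if $n=2m$.*

*Proof.* Locally in the analytic topology, $Y$ is the product of $S$ and the cone over $(\mathbb P^{n-1},\mathcal O(m))$. Hence $K=(n/m-1)E$ and $R^0\rho_*\mathcal O(-kE)=\mathcal I_S^k$ for $k\ge 0$. Apply Lemma 2.2 and Theorem 3.3. ∎

**Remark 4.3.** The proof of [KPS, Thm. 4.4] uses the triangulated subcategory generated by the pieces $\mathrm D^b(S)\otimes\mathcal O_E(k)$ with $m-n\le k\le-1$. It treats every object of this subcategory as a direct image from $E$. For $n\ge3m$, the subcategory contains the middle term of
$$0\to\mathcal O_E(-m)\to\mathcal O_{2E}(2E)\to\mathcal O_E(-2m)\to0,$$
which is not such a direct image.

The same point affects [KPS, Prop. 4.7] in codimension $c\ge3$. By Theorem 3.3, the blow-up of a smooth variety in a smooth centre $C$ of codimension $c$ has discrepant category $\mathrm D^b(\mathcal O/\mathcal I_C^{c-1})$. The McKay theorems of [KPS] are not affected.

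**Proposition 4.4.** *Let $n\ge3m$, and let $\rho'=\rho\pi$ be any resolution dominating the blow-up. Then $\mathrm{WCN}(\rho')$ is not admissible.*

*Proof.* Let $K'$ be the discrepancy divisor of $\rho'$. From $\pi_*\mathcal O=\mathcal O$ and $\pi_*\mathcal O(K')=\mathcal O(K)$ we get $\rho'_+\pi^*\cong\rho_+$. Thus the direct image along $Z_\rho\subset Y$ factors as
$$\mathrm D^b(Z_\rho)\cong\mathrm{disc}(\rho)\to\mathrm{disc}(\rho')\to\mathrm D^b(Y).$$
If $\mathrm{WCN}(\rho')$ were admissible, then for $y\in S$ the map
$$\operatorname{Ext}^*_{Z_\rho}(\mathcal O_y,\mathcal O_y)\to\operatorname{Ext}^*_Y(\mathcal O_y,\mathcal O_y)$$
would vanish in large degrees.

This map is bijective in degree $1$, since the ideal of $Z_\rho$ lies in $\mathfrak m_y^2$. The ring $\widehat{\mathcal O}_{Y,y}$ is the completion of the tensor product of a Veronese ring and a polynomial ring, which is Koszul [PP, Ch. 3]. So the target is generated in degree $1$, and the map is surjective. But the target is non-zero in every non-negative degree, because $Y$ is singular at $y$. ∎

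## 5. Minimal categorical discrepancy

By blowing up many points of $K$, we will force every non-zero object of the discrepant category to have many self-extensions. For an object $M$, write
$$h_i(M)=\dim\operatorname{Hom}(M,M[i]).$$
The splitting of syzygies in the next proof is familiar from fibre products of local rings [DK].

**Lemma 5.1.** *Let $(B,\mathfrak m)$ be a finite-dimensional commutative local $\mathbb C$-algebra. Suppose that the $B$-module $\mathfrak m$ has a direct summand $V\cong\mathbb C^e$ with $e\ge1$. Then every non-zero $M\in\mathrm D^b(B)$ satisfies*
$$\sum_{i\le0}h_i(M)\ge e\qquad\text{or}\qquad\limsup_{i\to\infty}h_i(M)^{1/i}\ge e .$$

*Proof.* Let $a\le b$ be the lowest and highest degrees in which $M$ has cohomology. Then
$$h_{a-b}(M)=\dim\operatorname{Hom}_B(H^b,H^a)\ge\dim(H^b/\mathfrak mH^b)\cdot\dim\operatorname{soc}(H^a).$$

Suppose that $M$ has finite projective dimension, and represent it by a minimal bounded free complex. The differential kills the socle of the lowest non-zero term. So this term sits in degree $a$, and $\dim\operatorname{soc}(H^a)\ge e$. If $M$ has finite injective dimension, the same argument for its $\mathbb C$-linear dual gives $\dim(H^b/\mathfrak mH^b)\ge e$. In both cases the first alternative holds.

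Suppose now that both dimensions are infinite. Truncating a minimal free resolution of $M$ gives a module $N$ of infinite projective dimension, an integer $p$, and a morphism $M\to N[p]$ with perfect cone. Hence
$$h_i(M)=\dim\operatorname{Ext}^{i-p}(N,M)\qquad(i\gg0).$$

Let $F_1\to F_0$ be a minimal presentation of $N$. Its kernel $\Omega^2N$ satisfies $VF_1\subset\Omega^2N\subset\mathfrak mF_1$. As $VF_1$ is a direct summand of $\mathfrak mF_1$, it is one of $\Omega^2N$. Also $\Omega\mathbb C=\mathfrak m$ has the summand $\mathbb C^e$. By induction, $\Omega^jN$ has at least $e^{j-1}$ summands $\mathbb C$ for every $j\ge2$.

Since $M$ has infinite injective dimension, there is a $q>b$ with $\operatorname{Ext}^q(\mathbb C,M)\ne0$. Dimension shifting gives
$$\dim\operatorname{Ext}^{q+j}(N,M)=\dim\operatorname{Ext}^q(\Omega^jN,M)\ge e^{j-1}.$$
This is the second alternative. ∎

**Lemma 5.2.** *Let $\rho$ be a resolution with a ladder such that $\rho(K)$ is finite and non-empty, and let $e\ge1$. There is a resolution $\rho'$ with a ladder such that $Z_{\rho'}$ is finite and each of its local rings satisfies the hypothesis of Lemma 5.1 for this $e$.*

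*Proof.* Put $d=\dim Y\ge2$ and $\ell=\dim H^0(\mathcal O_K)$. On each connected component of $K$, choose $e+\ell^2$ smooth points of $K_{\mathrm{red}}$. Let $\pi$ be the blow-up of all these points, and put $\rho'=\rho\pi$. By Lemmas 2.2 and 2.3, $\rho'$ has a ladder.

The discrepancy divisor $K'$ of $\rho'$ satisfies
$$\pi_*\mathcal O(-K')=\mathcal I(-K),\qquad\text{where }\mathcal I=\prod_x\mathfrak m_x^{d-1}.$$
Hence $Z_{\rho'}$ is the spectrum of $H^0(\mathcal O/\mathcal I(-K))$. The local factors of this algebra correspond to the connected components of $K$.

Let $(B,\mathfrak m)$ be one of these factors. It contains the ideal
$$N=\bigoplus_x\mathcal O(-K)\otimes\mathcal O/\mathfrak m_x^{d-1}\subset\mathfrak m,$$
where $x$ runs over the points chosen on the corresponding component, and $\dim B/N\le\ell$. Writing $\mathfrak m=W+N$ with $\dim W\le\ell$, we get $\mathfrak m^2=W\cdot W+\mathfrak mN$. Thus
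$$\dim\mathfrak m^2/\mathfrak mN\le\ell^2 .\tag{4}$$

At each $x$, trivialise $\mathcal O(-K)$ and choose local coordinates $t,u,\dots$ with $K_{\mathrm{red}}=\{t=0\}$. Elements of $\mathfrak m$ are nilpotent, so they act on the summand $N_x$ as multiples of $t$. Therefore the class $v_x\in N_x$ of $u^{d-2}$ is killed by $\mathfrak m$ and does not lie in $\mathfrak mN_x$.

The $v_x$ span a subspace of $\operatorname{soc}B$ of dimension $e+\ell^2$ that meets $\mathfrak mN$ trivially. By (4), it contains an $e$-dimensional subspace $V$ with $V\cap\mathfrak m^2=0$. Any linear complement of $V$ in $\mathfrak m$ containing $\mathfrak m^2$ is an ideal. So $V$ is a direct summand of the $B$-module $\mathfrak m$. ∎

**Theorem 5.3.** *Suppose that $Y$ has a resolution $\rho$ with a ladder such that $\rho(K)$ is finite. Then an arbitrary resolution $\rho_0$ of $Y$ has minimal categorical discrepancy if and only if it is crepant.*

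*Proof.* A crepant resolution has discrepant category zero, so it has minimal categorical discrepancy.

Suppose that $\rho_0$ has minimal categorical discrepancy but is not crepant. By Lemma 1.2, there is a non-zero object $G\in\mathrm{disc}(\rho_0)$. The category $\mathrm{disc}(\rho_0)$ embeds into $\mathrm{disc}(\rho)\cong\mathrm D^b(Z_\rho)$, so the finite scheme $Z_\rho$ is non-empty.

Over a finite-dimensional algebra, the terms of a minimal projective resolution grow at most exponentially. Hence the numbers $h_i(G)$ are finite, vanish for $i\ll0$, and grow at most exponentially. Choose an integer $e$ with
$$e>\sum_{i\le0}h_i(G)\qquad\text{and}\qquad e>\limsup_{i\to\infty}h_i(G)^{1/i}.$$

Let $\rho'$ be the resolution given by Lemma 5.2 for this $e$. Then $\mathrm{disc}(\rho_0)$ also embeds into $\mathrm{disc}(\rho')\cong\mathrm D^b(Z_{\rho'})$. The image of $G$ has a non-zero direct summand $M$ supported at a single point, and $h_i(M)\le h_i(G)$ for all $i$. This contradicts Lemma 5.1. ∎

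**Corollary 5.4.** *The following varieties have no resolution of minimal categorical discrepancy:*

1. *the quotient $\mathbb A^n/\mu_m$ by the scalar action, for $2\le m<n$ and $m\mid n$;*
2. *the threefold $\{x^2+y^2+z^2+w^3=0\}\subset\mathbb A^4$.*

*Proof.* In both cases the blow-up of the singular point is smooth, with an integral exceptional divisor $E$. We have $K=(n/m-1)E$ in the first case and $K=E$ in the second, so Lemma 2.2 provides a ladder.

The singularities are terminal. They are also $\mathbb Q$-factorial: the first is a quotient singularity, and the second has the form $uv=f(z,w)$ with $f$ irreducible. A singular $\mathbb Q$-factorial terminal variety has no crepant resolution, so Theorem 5.3 applies. ∎

Surfaces with rational Gorenstein singularities have crepant resolutions, so the second example has the least possible dimension.

## References

- **[Ab]** R. Abuaf, *Wonderful resolutions and categorical crepant resolutions of singularities*, J. Reine Angew. Math. 708 (2015).
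- **[DD]** T. De Deyn, *Categorical resolutions of filtered schemes*, preprint (2023).
- **[DK]** A. Dress, H. Krämer, *Bettireihen von Faserprodukten lokaler Ringe*, Math. Ann. 215 (1975).
- **[Ef]** A. Efimov, *Homotopy finiteness of some DG categories from algebraic geometry*, J. Eur. Math. Soc. 22 (2020).
- **[KL]** A. Kuznetsov, V. Lunts, *Categorical resolutions of irrational singularities*, Int. Math. Res. Not. (2015).
- **[KPS]** A. Krug, D. Ploog, P. Sosna, *Derived categories of resolutions of cyclic quotient singularities*, arXiv preprint (2017).
- **[Ku]** A. Kuznetsov, *Lefschetz decompositions and categorical resolutions of singularities*, Selecta Math. 13 (2008).
- **[Loc]** *Bondal–Orlov localization for klt type singularities*, arXiv:2612.37725.
- **[Mi]** J. Miyachi, *Localization of triangulated categories and derived categories*, J. Algebra 141 (1991).
- **[Min]** *Minimal categorical resolutions need not exist*, arXiv:2612.34707.
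- **[PP]** A. Polishchuk, L. Positselski, *Quadratic algebras*, University Lecture Series 37, Amer. Math. Soc. (2005).
- **[SS]** Y. Shen, T. Sun, *The Bondal–Orlov localization conjecture holds for threefolds*, arXiv:2608.22539.
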